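\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem*{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[Mod-Gaussian convergence for a sum over primes]
{A short proof of mod-Gaussian convergence for a sum over primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of Wahl's two theorems on the mod-Gaussian convergence
of a sum over primes: the unconditional one on the real line and, under the
Riemann hypothesis, the one in the complex plane. Both are obtained in their
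original range. The first proof uses no mean value theorem and evaluates no
moment. The second uses no information on the distribution of
$\log\zeta(1/2+it)$. It rests on the fact that the sum with Fej\'er's weight
cannot increase quickly, and therefore lies between two shorter sums.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the distribution of the sum
$\sum_{p\le x}\sin(t\log p)/\sqrt p$ for $t\in[T,2T]$. Such sums approximate
$-\im\log\zeta(1/2+it)$, and their moments are the source of Selberg's
central limit theorem (see \cite{S}, \cite{T}). Finer information is retained
if the sum is not rescaled and its characteristic function is divided by that
of a Gaussian variable of growing variance. Convergence of this quotient is
the mod-Gaussian convergence of Jacod, Kowalski, and Nikeghbali \cite{JKN}.
For its relation to the moment conjectures for $\zeta$, see \cite{KN}.

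Wahl \cite[Theorems 1.1 and 1.2]{W} established this convergence for sums
long enough to recover Selberg's error term in the central limit theorem. Our
purpose is to give simpler proofs of his two results. The first is proved in
Section~\ref{real}.

\begin{thm}[Wahl]\label{thma}
Let $x=T^{1/N}$, and suppose that $x\to\infty$ and $N/\log\log T\to\infty$ as
$T\to\infty$. Then, locally uniformly for $u\in\mathbb R$,
\[
 e^{u^2(\log\log x+\gamma)/4}\,\frac1T\int_T^{2T}
 \exp\bigg(iu\sum_{p\le x}\frac{\sin(t\log p)}{\sqrt p}\bigg)dt
 \to\Phi(u),
\]
where $\gamma$ is Euler's constant, $J_0$ is the Bessel function of order
zero, and
\[
 \Phi(z)=\prod_p\Big(1-\frac1p\Big)^{-z^2/4}J_0\Big(\frac z{\sqrt p}\Big).
\]
\end{thm}

Like Wahl, we expand the exponential and compare moments with those of a
random model. In \cite{W} the comparison is made by evaluating both sets of
moments as multinomial sums, with the help of the mean value theorem of
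Montgomery and Vaughan. Neither the evaluation nor that theorem is needed.
Termwise integration compares the moments, and the Laplace transform of the
model controls the remainder.

In Section~\ref{complex} we prove the second result, which assumes the
Riemann hypothesis (RH).

\begin{thm}[Wahl]\label{thmb}
Assume RH, and let $x$ and $N$ be as in Theorem~\ref{thma}. Put
$f(u)=(\pi u/2)\cot(\pi u/2)$, and define $\gamma_f$ by
$\prod_{p\le x}(1-f^2(\log p/\log x)/p)\sim e^{-\gamma_f}/\log x$. Then,
locally uniformly for $z\in\mathbb C$,
\[
 e^{z^2(\log\log x+\gamma_f)/4}\,\frac1T\int_T^{2T}
 \exp\bigg(iz\sum_{p\le x}\frac{\sin(t\log p)}{\sqrt p}
 f\Big(\frac{\log p}{\log x}\Big)\bigg)dt\to\Phi(z).
\]
\end{thm}

Here the integrand is no longer bounded, and rare large values of the sum
matter. One may not remove an exceptional set, as in the work of
Radziwi\l\l\ \cite{Rad}, so the difficulty is to bound the exponential moments
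on all of $[T,2T]$. Wahl uses Goldston's formula \cite{G} to pass to
$\im\log\zeta(1/2+it)$ and a sum over zeros. He decomposes the latter into
ranges, counts the zeros in each range, and applies to every scale a version
for $\im\log\zeta$ of Soundararajan's moment bound \cite{SO}. That version is
a substantial theorem in itself. Najnudel \cite{Na} later gave a detailed
proof, and Inoue \cite{I} sharpened it. For large deviations of long weighted
Dirichlet polynomials under RH, see also Heap \cite{H}.

Our main simplification is to avoid all these results by working only with
the sum over primes. We use RH once, to discard terms of one sign from a
classical explicit formula. This shows that the sum with the weight $1-u$
increases at a rate of at most $\log T$, apart from a small error due to
prime powers. One convolution then places it between two sums of length
$T^{1/k}$, up to $O(k+\log\log T)$, and the $k$th moments of these sums are
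covered by the estimates already used for Theorem~\ref{thma}. The weight $f$
is a superposition of dilates of $1-u$.

Several of the ingredients are borrowed. Discarding zeros by their sign, and
adapting the length of a sum to the size of the deviation, are ideas of
Soundararajan \cite{SO}. The closest argument is that of Najnudel \cite{Na},
who combines a one-sided Lipschitz bound for $\im\log\zeta$ with a nonnegative
band-limited kernel and an iteration. We need no iteration because our kernel
changes sign at the origin. This device is taken from Debruyne's proofs of
one-sided Tauberian theorems (see \cite{De1} and \cite[Lemma 3.1]{De2});
related kernels occur in \cite{CL}. All of these arguments are given in full
below. The only facts from number theory that we quote are Mertens' estimates,
the functional equation of $\zeta$, and its Hadamard product (see
\cite[Chapters 7, 8, and 12]{D} and \cite[Theorem 2.7]{MV}).

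\begin{notation}
We write $\E_T$ and $\Prob_T$ for expectation and probability when $t$ is
uniform on $[T,2T]$. Throughout, $T$ is large and
\[
 \ell=\sum_{p\le T}\frac1p=\log\log T+O(1).
\]
Let the $X_p$ be independent and uniform on the unit circle. If $1\le y\le T$
and the $a_p$ are complex numbers with $|a_p|\le1$, we call
\[
 P(t)=\im\sum_{p\le y}\frac{a_pp^{it}}{\sqrt p}
 \qquad\text{and}\qquad
 Y=\im\sum_{p\le y}\frac{a_pX_p}{\sqrt p}
\]
a \emph{prime sum of length $y$} and its \emph{model}. Both are zero if
$y<2$. When $a_p=g(\log p/\log y)$, we denote them by $P_{g,y}$ and
$Y_{g,y}$.
\end{notation}

\section{Moments of a prime sum}

\begin{proposition}\label{mom}
For a prime sum $P$ of length $y$, its model $Y$, and any integer $j\ge0$,
\[
 \big|\E_T[P^j]-\E[Y^j]\big|\le 4y^j/T.
\]
\end{proposition}

\begin{proof}
Write the summands of $P$ as $(a_pp^{it}-\overline{a_p}p^{-it})/(2i\sqrt p)$
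and multiply out. Then $P^j$ is a sum of at most $(2y)^j$ terms $c(m/n)^{it}$,
where $m,n$ are positive integers and $|c|\le2^{-j}/\sqrt{mn}$. By unique
factorization, the terms with $m=n$ add up to $\E[Y^j]$. If $m\ne n$, then
$|\log(m/n)|\ge\log(1+1/\min(m,n))\ge1/(2\sqrt{mn})$, and hence
\[
 \big|\E_T[c(m/n)^{it}]\big|\le\frac{2|c|}{T|\log(m/n)|}\le\frac4{2^jT}.
 \qedhere
\]
\end{proof}

\section{The Bessel product}

Recall that
\[
 J_0(z)=\frac1{2\pi}\int_0^{2\pi}e^{iz\sin\theta}d\theta
 =\sum_{n\ge0}\frac{(-z^2/4)^n}{(n!)^2}.
\]
By independence, every model satisfies
$\E[e^{izY}]=\prod_{p\le y}J_0(z|a_p|/\sqrt p)$. The series shows that
$0<J_0(ih)\le e^{h^2/4}$ for real $h$. Thus
\begin{equation}\label{laplace}
 \E[e^{h|Y|}]\le\E[e^{hY}+e^{-hY}]\le2e^{h^2\ell/4}.
\end{equation}
Since $(\lambda|Y|)^k/k!\le e^{\lambda|Y|}$, it follows that
\begin{equation}\label{high}
 \E[|Y|^k]/k!\le2\lambda^{-k}e^{\lambda^2\ell/4}
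 \qquad(\lambda>0,\ k=1,2,\dots).
\end{equation}

The limit theorem for the model is standard (compare
\cite[Proposition 3.1]{W} and \cite{KN}). We include a proof which treats both
weights.

\begin{proposition}\label{model}
Let $g=1$ or $g=f$, and put $\gamma_1=\gamma$. As $x\to\infty$,
\[
 e^{z^2(\log\log x+\gamma_g)/4}\,\E[e^{izY_{g,x}}]\to\Phi(z)
\]
locally uniformly for $z\in\mathbb C$.
\end{proposition}

\begin{proof}
Let $|z|\le R$, $b_p=g(\log p/\log x)/\sqrt p$, and
$G(z,b)=(1-b^2)^{-z^2/4}J_0(bz)$. We have
$\prod_{p\le x}(1-b_p^2)\sim e^{-\gamma_g}/\log x$, by Mertens' formula or by
the definition of $\gamma_f$. The expression in question is therefore
$(1+o(1))\prod_{p\le x}G(z,b_p)$. The power series of $G$ in $b$ is even and
has no quadratic term, so $G(z,b)=1+O_R(b^4)$ for $0\le b\le1/\sqrt2$. As
$0\le g\le1$ and $g(0+)=1$, each factor $G(z,b_p)$ is $1+O_R(p^{-2})$ and
tends to $G(z,1/\sqrt p)$, uniformly in $z$. Hence the product tends to
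$\Phi(z)$ uniformly.
\end{proof}

The constant $\gamma_f$ does exist. Indeed, $\psi(u)=(1-f^2(u))/u$ is smooth
on $[0,1]$, and $\sum_{p\le y}(\log p)/p=\log y+O(1)$. With $b_p$ as above for
$g=f$, partial summation gives
\[
 \sum_{p\le x}\log\frac{1-b_p^2}{1-1/p}
 =\sum_{p\le x}\frac{\log p}{p\log x}\,\psi\Big(\frac{\log p}{\log x}\Big)
 +O\Big(\frac1{\log x}\Big)\to\int_0^1\psi(u)\,du,
\]
so that $\gamma_f=\gamma-\int_0^1\psi(u)\,du$.

\section{Mod-convergence on the real line}\label{real}

\begin{proof}[Proof of Theorem~\ref{thma}]
Fix $R>0$ and let $u\in[-R,R]$. Put $P=P_{1,x}$, $Y=Y_{1,x}$, and
$k=2\lfloor N/4\rfloor$. Then $x^k\le\sqrt T$, so by Proposition~\ref{mom} the
moments of $P$ and $Y$ of order at most $k$ differ by at most $4/\sqrt T$. For
real $v$ we have $|e^{iv}-\sum_{j<k}(iv)^j/j!|\le v^k/k!$. Together with
\eqref{high} for $\lambda=2R$, this gives
\begin{align*}
 \big|\E_T[e^{iuP}]-\E[e^{iuY}]\big|
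 &\le\frac4{\sqrt T}\sum_{j<k}\frac{R^j}{j!}
   +\frac{R^k}{k!}\Big(2\,\E[Y^k]+\frac4{\sqrt T}\Big)\\
 &\le\frac{4e^R}{\sqrt T}+2^{2-k}e^{R^2\ell}.
\end{align*}
Since $k/\ell\to\infty$, this is $O((\log T)^{-A})$ for every fixed $A$. The
normalizing factor in the theorem is $O((\log T)^{R^2/4})$, so the result
follows from Proposition~\ref{model}.
\end{proof}

\section{Mod-convergence for complex arguments}\label{complex}

For Theorem~\ref{thmb} one further estimate is required, and any power of
$\log T$ will do.

\begin{proposition}\label{exp}
Assume RH. For each $h>0$ there is a constant $C=C(h)$ such that, for all
large $T$ and all $x\in[2,T]$,
\[
 \E_T[e^{h|P_{f,x}|}]\le(\log T)^C.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thmb}]
Let $|z|\le R$, $P=P_{f,x}$, $Y=Y_{f,x}$, and again $k=2\lfloor N/4\rfloor$.
For complex $w$ we have $|\sum_{j\ge k}w^j/j!|\le2^{-k}e^{2|w|}$. Hence
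Proposition~\ref{mom} gives
\[
 \big|\E_T[e^{izP}]-\E[e^{izY}]\big|
 \le\frac{4e^R}{\sqrt T}+2^{-k}\big(\E_T[e^{2R|P|}]+\E[e^{2R|Y|}]\big).
\]
By Proposition~\ref{exp}, \eqref{laplace}, and $k/\ell\to\infty$, this is
$O((\log T)^{-A})$ for every fixed $A$. We conclude as before from
Proposition~\ref{model}.
\end{proof}

It remains to prove Proposition~\ref{exp}. The Riemann hypothesis enters only
through the following one-sided bound for the Fej\'er weight $\Delta(u)=1-u$.

\begin{lemma}
Assume RH. Let $T$ be large, $2\le y\le T$, and $P=P_{\Delta,y}$. Then
\begin{equation}\label{onesided}
 \sgn(v)\big(P(t+v)-P(t)\big)\le|v|\log T+2\ell
 \qquad(t\in[T,2T],\ v\in\mathbb R).
\end{equation}
\end{lemma}

\begin{proof}
For $|v|>T/2$ this follows from $|P|\le T$. For $|v|\le T/2$ we add the prime
powers and consider
\[
 F(t)=\sum_{2\le n\le y}\frac{\Lambda(n)}{\log n}\,
 \frac{\sin(t\log n)}{\sqrt n}\Big(1-\frac{\log n}{\log y}\Big).
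\]
Everywhere on $\mathbb R$ we have
$|F-P|\le\sum_{p\le T}1/(2p)+O(1)\le\ell$. So it is enough to show that
$F'(t)\le\log T$ for $T/2\le t\le3T$. Put $s=1/2+it$. By continuity we may
assume that $\zeta(s)\ne0$.

Let $\rho$ run over the pole and all zeros of $\zeta$, the trivial ones
included, and let $m_\rho$ be the order of $\zeta$ at $\rho$, so that
$m_1=-1$. We use the classical formula (compare \cite[Lemma 1]{SO})
\begin{equation}\label{explicit}
 \frac{\zeta'}{\zeta}(s)\log y+\sum_{n\le y}\frac{\Lambda(n)}{n^s}\log\frac yn
 =\sum_\rho m_\rho\frac{1-y^{\rho-s}}{(s-\rho)^2}.
\end{equation}
To obtain it, note that the Hadamard product gives
\[
 \frac{\zeta'}{\zeta}(s)-\frac{\zeta'}{\zeta}(s+w)
 =\sum_\rho\frac{m_\rho w}{(s-\rho)(s+w-\rho)}.
\]
Multiply by $y^w/(2\pi iw^2)$ and integrate over $\re w=1$, using Perron's
formula on the left and the residues at $0$ and $\rho-s$ on the right.
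Termwise integration is allowed, because the integral of the modulus of the
term belonging to $\rho$ is $O_{s,y}(|m_\rho|\log(2+|\rho|)/|\rho|^2)$, which
is summable.

Now take real parts in \eqref{explicit}. The sum over $n$ gives
$F'(t)\log y$. By RH each nontrivial zero has the form $\rho=1/2+i\tau$ with
$\tau$ real, and it contributes
\[
 -m_\rho\frac{1-\cos((t-\tau)\log y)}{(t-\tau)^2}\le0.
\]
The pole and the trivial zeros contribute
$O(\sqrt y/t^2+\sum_{n\ge1}n^{-2})=O(1)$. Finally, the functional equation
shows that $\pi^{-s/2}\Gamma(s/2)\zeta(s)$ is real on the critical line, so
its logarithmic derivative is purely imaginary there. By Stirling's formula,
\begin{align*}
 F'(t)\le-\re\frac{\zeta'}{\zeta}(s)+O(1)
 &=\frac12\re\frac{\Gamma'}{\Gamma}\Big(\frac s2\Big)+O(1)\\
 &=\frac12\log t+O(1)\le\log T.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{exp}]
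We first prove the bound for $P=P_{\Delta,y}$, uniformly in $2\le y\le T$.
Let $\varphi$ be the even probability density proportional to
$(\sin(v/4)/v)^4$, and put
\[
 K(v)=v\varphi(v-1),\qquad B=\int_{\mathbb R}(1+|v|)|K(v)|\,dv<\infty.
\]
Then $\int_{\mathbb R}K(v)\,dv=1$ and $K(v)=\sgn(v)|K(v)|$. The Fourier
transform of $\varphi$ is a multiple of the fourfold convolution of the
indicator function of $[-1/4,1/4]$. Hence
$\widehat K(\xi)=\int_{\mathbb R}K(v)e^{i\xi v}dv$ vanishes for $|\xi|\ge1$.

Let $k\ge\ell$ be any even integer, and define
\[
 Q_\pm(t)=\frac1B\int_{\mathbb R}P\Big(t\pm\frac{kv}{\log T}\Big)K(v)\,dv.
\]
This operation multiplies the coefficient $a_p$ of $P$ by
$\widehat K(\pm k\log p/\log T)/B$, which has modulus at most $1$ and vanishes
for $p>T^{1/k}$. Thus $Q_\pm$ are prime sums of length $T^{1/k}$. Let $Y_\pm$
be their models. For $t\in[T,2T]$, integrating \eqref{onesided} against $|K|$
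gives
\begin{align*}
 \pm\big(BQ_\pm(t)-P(t)\big)
 &=\int_{\mathbb R}\sgn(\pm v)
   \Big(P\Big(t\pm\frac{kv}{\log T}\Big)-P(t)\Big)|K(v)|\,dv\\
 &\le\int_{\mathbb R}(k|v|+2\ell)|K(v)|\,dv\le2Bk.
\end{align*}
In other words,
\begin{equation}\label{sandwich}
 Q_+(t)-2k\le P(t)/B\le Q_-(t)+2k.
\end{equation}
So $|P|>3Bk$ forces $|Q_+|>k$ or $|Q_-|>k$. By Markov's inequality,
Proposition~\ref{mom}, and \eqref{high}, we obtain for every $\lambda>0$
\[
 \Prob_T(|P|>3Bk)\le\sum_\pm\frac{\E_T[Q_\pm^k]}{k^k}
 \le\sum_\pm\frac{\E[Y_\pm^k]+4}{k!}
 \le\lambda^{-k}\big(4e^{\lambda^2\ell/4}+8e^\lambda\big).
\]
Choose $\lambda=2e^{3Bh}$. Then
\begin{equation}\label{fejer}
\begin{split}
 \E_T[e^{h|P|}]
 &\le e^{3Bh(\ell+2)}
  +\sum_{\substack{k\ge\ell\\k\text{ even}}}e^{3Bh(k+2)}\,\Prob_T(|P|>3Bk)\\
 &\le e^{6Bh}\big(e^{3Bh\ell}+4e^{\lambda^2\ell/4}+8e^\lambda\big)
  \le(\log T)^{O_h(1)}.
\end{split}
\end{equation}
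This bound also holds for $1\le y<2$, where $P=0$.

We now pass to the weight $f$. Since $f\in C^2[0,1]$ and $f(1)=0$, Taylor's
formula at $1$ gives, for $0\le u\le1$,
\[
 f(u)=-f'(1)(1-u)+\int_u^1(a-u)f''(a)\,da
 =\int_{(0,1]}\max\Big(1-\frac ua,0\Big)\,d\nu(a),
\]
where $\nu$ is the signed measure $af''(a)\,da$ together with the mass
$-f'(1)$ at $a=1$. Consequently $P_{f,x}=\int P_{\Delta,x^a}\,d\nu(a)$. Let
$M$ be the total variation of $\nu$, a positive absolute constant. Jensen's
inequality and \eqref{fejer}, with $hM$ in place of $h$, yield
\[
 \E_T[e^{h|P_{f,x}|}]
 \le\frac1M\int_{(0,1]}\E_T\big[e^{hM|P_{\Delta,x^a}|}\big]\,d|\nu|(a)
 \le(\log T)^{O_h(1)}.\qedhere
\]
\end{proof}

\end{document}
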